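\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}

\begin{document}

\title[Breaking chirality at arbitrary topology]{Breaking chirality at arbitrary topology: Exact correlations and universal microscopic limits for antisymmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ensemble of antisymmetric Hermitian matrices with diagonal blocks of sizes $n$ and $n+\nu$ that leads from the chiral Gaussian orthogonal ensemble ($a=0$) through the antisymmetric ensemble ($a=1$) to a direct sum of two such ensembles ($a=\infty$). Akemann, Kieburg, Mielke and Vidal solved it at finite $n$ for $\nu=0,1$. We show that it is a Pfaffian point process for all $n$, $\nu$ and $a>0$, with one explicit formula for the kernel. We then prove their conjectures on the microscopic limit at the origin, for every $\nu$. Transition kernels, which we compute, appear when $na^2$ or $n/a^2$ is fixed. The statistics of the antisymmetric ensemble appear if and only if both quantities diverge. All these limits are universal for independent, identically distributed entries with finite moments. For Gaussian entries we also treat an arbitrary growth of $\nu$.
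\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a disordered quantum system are seldom exact. Random matrix theory describes their gradual loss by ensembles that interpolate between two symmetry classes, the prototype being the orthogonal--unitary transition of Pandey and Mehta \cite{PM}. In superconductors and chiral systems the origin of the spectrum deserves separate attention, because the symmetry class also decides how many zero modes are protected, see \cite{Bee}.

This paper concerns the transition ensemble
\begin{equation}\label{model}
J=iM,\qquad M=\begin{pmatrix} aA&W\\-W^T&aB\end{pmatrix},
\end{equation}
of Akemann, Kieburg, Mielke and Vidal \cite{AKMV}. The real antisymmetric blocks $A$ and $B$ have sizes $n$ and $n+\nu$, the block $W$ is real, and all independent entries are Gaussian. At $a=0$ this is the chiral Gaussian orthogonal ensemble (chGOE), with $\nu$ zero modes. At $a=1$ it is the Gaussian ensemble of antisymmetric matrices (GAOE). For large $a$ it describes two weakly coupled systems, each of which carries a Majorana mode if its size is odd.

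The main result of \cite{AKMV} is that for $\nu=0,1$ the spectrum is a Pfaffian point process, with kernels built separately for even and odd $n$. The case $\nu\ge2$, in which zero modes broaden and merge with the remaining spectrum, was left open. So was the microscopic limit. The authors conjectured that deformed kernels appear for fixed $na^2$ and for fixed $n/a^2$, that the GAOE governs the whole range in between, and that the limits are universal. We solve the model for every $\nu$ and prove these statements.

Let us describe what was known. For $\nu=0,1$ and $a<1$ the singular values of \eqref{model} form a one-time marginal of the non-colliding generalised meanders of Katori and Tanemura \cite{KT}, with parameters $(-\frac12,0)$ and $(\frac12,1)$. The second case goes back to Nagao \cite{Nag}. For these two values of $\nu$ and even $n$, the limit at fixed $na^2$ is therefore contained in their work, in a different representation. The complex analogue of \eqref{model} is the Hermitian Wilson Dirac operator, solved by Akemann and Nagao \cite{AN} for $\nu=0,1$ and by Kieburg \cite{Kie} for all $\nu$. The mixture of orthogonal and skew-orthogonal polynomials found in \cite{Kie} reappears here, as anticipated in \cite{AKMV}. The broadening of zero modes by perturbations too weak to mix them with other levels was studied in \cite{KMS}, and bulk correlations in transitions from a direct sum of circular ensembles in \cite{PS}. Eisley and Zhang \cite{EZ} recently proved universality of the Pandey--Mehta transition in the bulk and at the soft edge. These results do not cover the origin of \eqref{model} for $\nu\ge2$, for $a^2$ of order $n$, or for non-Gaussian entries in the transition regimes.

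Several tools are borrowed. Skew-orthogonal polynomials are generated by a first order operator as in \cite{AFNM}, and transported along a diffusion as in \cite{FNH}. For universality we combine Johansson's analysis of Gaussian divisible matrices \cite{Joh}, see \cite{BP} for the hard edge, with the replacement of entries \cite{TV4,EYY}. As in \cite{EZ}, two matching moments suffice for the weak perturbation. We add two ingredients. The first is an integral formula for the functions dual to the polynomials, valid for all $a$ and $\nu$. The second is a truncation estimate, by which a weak perturbation sees only the lowest levels of the unperturbed matrix.

Section~\ref{sec:results} states the results. The finite $n$ solution is derived in Sections~\ref{sec:joint} and~\ref{sec:sop}, and the two transition kernels in Section~\ref{sec:limits}. Section~\ref{sec:univ} treats the intermediate regime and universality, and Section~\ref{sec:conc} concludes. The dual functions are computed in Appendix~\ref{app:dual}, and two resolvent estimates are proved in Appendix~\ref{app:res}.

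\section{Transition Ensemble and Main Results}\label{sec:results}

\subsection{Model and Notation}

Let $n,\nu\ge0$ be integers and $a>0$. Unless stated otherwise, the entries of $W$ and those of $A$ and $B$ above the diagonal are independent standard Gaussians. Our eigenvalues are thus twice those of \cite{AKMV}. We put
\[
t=a^2,\qquad s=1-t,\qquad N=2n+\nu=2r+\epsilon,\qquad \epsilon\in\{0,1\}.
\]
The spectrum of $J$ consists of $\epsilon$ zeros and $r$ pairs $\pm\lambda_j$. We call the $\lambda_j\ge0$ the singular values, and denote their correlation functions by $R_l$. Point processes live on $[0,\infty)$, and convergence in law refers to the vague topology. The sign $\equiv$ means congruence modulo $2$, $Z$ is a standard Gaussian variable, and
\[
(f\wedge g)(x,y)=f(x)g(y)-g(x)f(y).
\]

Let $\gamma_t$ be the centred Gaussian density of variance $t$, and $\He_m=e^{-t\partial^2/2}x^m$ its monic orthogonal polynomials. We shall use
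\begin{gather}
K_\nu^t(x,y)=\gamma_t(y)\sum_{0\le m<\nu,\ m\equiv\nu}\frac{\He_m(x)\He_m(y)}{m!\,t^m},\\
c_\omega(x)=\cos\Big(\omega x-\frac{\nu\pi}2\Big),\qquad
\bar c_\omega(x)=\int_\omega^\infty e^{(\omega^2-\xi^2)/2}c_\xi(x)\,d\xi .
\end{gather}

\subsection{Pfaffian Point Process}

In terms of Laguerre polynomials, define
\begin{equation}\label{pq}
\ell_j=(-s)^jj!\,x^\nu L_j^{(\nu)}(x^2/s),\qquad p_j=e^{-t\partial^2/2}\ell_j,\qquad q_j=(x-\partial)(x-t\partial)p_j,
\end{equation}
and $h_j=s^{2j}j!(j+\nu)!$. Both $\ell_j$ and the ratios $h_i/h_j$ with $i\ge j$ are polynomials in $s$, and are read as such at $s=0$. For a function $F$ of $\omega$ set
\begin{equation}\label{bracket}
\langle F\rangle_j=\frac{(-1)^j}{\pi\,j!(j+\nu)!}\int_0^\infty\!\!\int_0^\infty F(\omega_1+\omega_2)\,\omega_1^j\omega_2^{j+\nu}e^{-t(\omega_1^2+\omega_2^2)/2-\omega_1\omega_2}\,d\omega_1d\omega_2 .
\end{equation}
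The dual functions are
\begin{equation}\label{dual}
\psi_j(x)=-\langle\bar c_\omega(x)\rangle_j,\qquad
\phi_j(x)=(x+t\partial)(x+\partial)\psi_j=\Big\langle x\sin\Big(\omega x-\frac{\nu\pi}2\Big)+t\omega c_\omega(x)\Big\rangle_j .
\end{equation}

\begin{theorem}\label{thm:finite}
For all $n,\nu\ge0$ and $a>0$,
\begin{equation}\label{pf}
R_l(x_1,\dots,x_l)=2^l\Pf\left[\begin{pmatrix}D(x_i,x_j)&S(x_i,x_j)\\-S(x_j,x_i)&I(x_i,x_j)\end{pmatrix}\right]_{i,j=1}^l,
\end{equation}
where
\begin{gather}
S(x,y)=K_\nu^t(x,y)+\sum_{j=0}^{n-1}p_j(x)\phi_j(y)+s^2n(n+\nu)\,p_{n-1}(x)\psi_n(y),\label{S}\\
D=\sum_{0\le j<n,\ j\equiv n}\frac{h_n}{h_j}\,q_j\wedge p_j,\qquad
I=\sum_{j\ge n,\ j\equiv n}\frac{h_j}{h_n}\,\phi_j\wedge\psi_j .\label{DI}
\end{gather}
The series for $I$ converges geometrically.
\end{theorem}

The first term of \eqref{S} is the kernel of a GAOE of size $\nu$. It accounts for the broadened zero modes.

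\subsection{Kernels for Weakly Broken Chirality}

For $\mu,u>0$ define, with the Bessel function $J_\nu$,
\begin{align*}
f_u(x)&=\E\,J_\nu\big(u(x+i\sqrt\mu\,Z)\big),&\tilde f_u&=\partial(x-\mu\partial)f_u,\\
g_u(x)&=-\frac1\pi\int_\R e^{\nu\theta-\frac12\mu u^2\cosh^2\theta}\,\frac{c_{u\cosh\theta}(x)}{u\cosh\theta}\,d\theta,&\tilde g_u&=(x+\mu\partial)\partial g_u .
\end{align*}

\begin{theorem}\label{thm:chiral}
Let $\nu$ be fixed, $n\to\infty$ and $4na^2\to\mu\in(0,\infty)$. The points $2\sqrt n\,\lambda_j$ converge in law, and their correlation functions converge locally uniformly. The limit $\mathcal C_{\nu,\mu}$ is given by \eqref{pf} with
\begin{gather*}
S(x,y)=K_\nu^\mu(x,y)+\frac12\int_0^1u\,f_u(x)\tilde g_u(y)\,du-\frac14f_1(x)g_1(y),\\
D=\frac14\int_0^1u\,f_u\wedge\tilde f_u\,du,\qquad I=\frac14\int_1^\infty u\,\tilde g_u\wedge g_u\,du .
\end{gather*}
\end{theorem}

\subsection{Kernels for Weakly Coupled Blocks}

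In the second regime $\nu$ need not be fixed.

\begin{theorem}\label{thm:sum}
Let $a\to\infty$, $\sqrt n/a\to\alpha$ and $\sqrt{n+\nu}/a\to\beta$, where $0\le\alpha\le\beta<\infty$, and let the parities of $n$ and $\nu$ be fixed. Put $k_\pm=\beta\pm\alpha$ and $\Phi_\omega=e^{\omega^2/2}c_\omega$. The points $\lambda_j$ converge in law, and their correlation functions converge locally uniformly. The limit $\mathcal D_{\alpha,\beta}$ is given by \eqref{pf} with
\begin{gather*}
S(x,y)=\frac1\pi\int_0^{k_+}c_\omega(x)c_\omega(y)\,d\omega+\frac1{2\pi}\Big[c_{k_+}(x)-(-1)^ne^{-2\alpha\beta}c_{k_-}(x)\Big]\bar c_{k_+}(y),\\
D=\frac1{2\pi}\int_{k_-}^{k_+}\Phi_\omega\wedge\partial_\omega\Phi_\omega\,d\omega+\frac{(-1)^n}{2\pi}\,\Phi_{k_-}\wedge\Phi_{k_+},\qquad
I=\frac1{2\pi}\int_{k_+}^\infty e^{-\omega^2}\,\bar c_\omega\wedge c_\omega\,d\omega .
\end{gather*}
\end{theorem}

These kernels are quadratic in $c_\omega$, so they depend on $\nu$ only through $\epsilon$. For even $\nu$ and $\alpha=\beta=k/2$ the spectral density is
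\[
R_1(x)=\frac k\pi+\frac{\sin2kx}{2\pi x}+\frac{e^{k^2/2}\cos kx-(-1)^n}{\pi}\int_k^\infty e^{-\xi^2/2}\cos\xi x\,d\xi .
\]
For odd $n$ this describes two coupled Majorana modes. As $k\to0$ only their splitting remains, with density $2\gamma_1(x)$.

\subsection{Intermediate Regime and Universality}

Let $\cB_\epsilon$ be the microscopic limit of the GAOE. It is the determinantal process with kernel $\frac2\pi\int_0^1c_\omega(x)c_\omega(y)\,d\omega$.

\begin{theorem}\label{thm:mid}
Let $n,\nu,a$ vary in any way such that $\epsilon$ is fixed, $\nu+Na^2\to\infty$ and $N/a^2\to\infty$. Then the points $k\lambda_j$ converge in law to $\cB_\epsilon$, where
\begin{equation}\label{k}
k^2=\frac{N+\sqrt{4n(n+\nu)+\nu^2/t^2}}{1+t}.
\end{equation}
\end{theorem}

Every sequence $(n,\nu,a)$ with $N\to\infty$ has a subsequence that falls under one of Theorems~\ref{thm:chiral}--\ref{thm:mid}, or has $\nu$ fixed and $na^2\to0$. The last case is part of Corollary~\ref{cor}.

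\begin{theorem}\label{thm:univ}
Replace the independent entries of $A,B,W$ by independent copies of a real random variable with mean $0$, variance $1$ and finite moments of all orders. Let $n\to\infty$, let $a=a_n>0$ be arbitrary, and assume $\nu\le C\min(n,1+na^2)$. Along any subsequence, the points $\sqrt{2N/(1+a^2)}\,\lambda_j$ converge in law if and only if they do for Gaussian entries, and the limits agree.
\end{theorem}

For fixed $\nu$ the assumption holds automatically, and we obtain the picture conjectured in \cite{AKMV}.

\begin{corollary}\label{cor}
Fix $\nu\ge0$ and the parity of $n$, and take entries as in Theorem~\ref{thm:univ}. As $n\to\infty$, the points $2\sqrt{n/(1+a^2)}\,\lambda_j$ converge in law to
\begin{enumerate}
\item the hard edge process of the chGOE with $\lfloor\nu/2\rfloor$ extra points at $0$, if $na^2\to0$;
\item $\mathcal C_{\nu,\mu}$, if $4na^2\to\mu\in(0,\infty)$;
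\item $\cB_\epsilon$, if $na^2\to\infty$ and $n/a^2\to\infty$;
\item the dilated process $2\alpha\,\mathcal D_{\alpha,\alpha}$, if $\sqrt n/a\to\alpha\in(0,\infty)$;
\item the union of independent processes $2\cB_{n\bmod2}$ and $2\cB_{(n+\nu)\bmod2}$, with an extra point at $0$ when both blocks have odd size, if $n/a^2\to0$.
\end{enumerate}
The limit equals $\cB_\epsilon$ only in case (3).
\end{corollary}

\section{Joint Distribution of the Eigenvalues}\label{sec:joint}

Let $\cP$ be the space of real polynomials with the parity of $\nu$. Its elements of degree less than $N$ form a subspace $\cV$ of dimension $r$. For $f=(f_1,\dots,f_r)\in\cP^r$ put
\[
F_f(M)=\frac{\det[f_i(\lambda_j)]}{\varpi(\lambda)},\qquad\varpi(\lambda)=\det[\lambda_j^{2i-2+\epsilon}].
\]
This is a symmetric polynomial in the $\lambda_j^2$, and hence a polynomial in the entries of $M$. By Harish-Chandra's formula \cite{HC}, the Laplacian $\sum_{i<j}\partial^2/\partial M_{ij}^2$ acts on invariant functions as $\varpi^{-1}\big(\sum_j\partial_{\lambda_j}^2\big)\varpi$. From now on $Y$ denotes a real antisymmetric matrix with independent standard Gaussian entries above the diagonal. Exponentiating the Laplacian on polynomials gives, for fixed $M_0$,
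\begin{equation}\label{heat}
\E F_f(M_0+\sqrt t\,Y)=F_{e^{t\partial^2/2}f}(M_0).
\end{equation}

Assume $0<t<1$ until the last step of Section~\ref{sec:sop}. Then $M$ has the law of $M_0+\sqrt t\,Y$, where $M_0$ is an independent chGOE matrix with entries of variance $s$. Of the singular values of $M_0$, exactly $\lfloor\nu/2\rfloor$ vanish. The others, $x_1<\dots<x_n$, have a density proportional to
\[
\prod_{i<j}(x_j^2-x_i^2)\prod_jx_j^\nu w(x_j),\qquad w(x)=e^{-x^2/2s}.
\]
For $m<\nu$ with $m\equiv\nu$, let $b_m(f)$ be the coefficient of $x^m$ in $f$. A confluent limit gives
\[
F_f(M_0)=\frac{\det[\,b_m(f_i)\mid f_i(x_j)\,]}{\prod_{i<j}(x_j^2-x_i^2)\prod_jx_j^\nu}.
\]
The denominator cancels against the density. We expand the determinant along the columns $b_m$ and apply de Bruijn's integration formula \cite{dB}. The result is
\begin{equation}\label{border}
\E F_f(M_0)=\mathrm{const}\cdot\Pf\begin{pmatrix}\Omega(f_i,f_j)&b(f_i)\\-b(f_j)^T&0\end{pmatrix},
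\end{equation}
with
\[
\Omega(f,g)=\int_0^\infty\!\!\int_0^\infty\sign(y-x)\,(fw)(x)\,(gw)(y)\,dx\,dy .
\]
The row vector $b$ consists of the $b_m$ and, for odd $n$, also of $b_*(f)=\int_0^\infty fw$. Row and column operations show that \eqref{border} depends only on the restriction of $\Omega$ to $\ker b$.

\section{Skew-Orthogonal Polynomials and Kernels}\label{sec:sop}

\subsection{Construction of the Polynomials}

Define
\[
\cL f=-sw^{-1}(xwf)'=(x-s\partial)(xf),\qquad(f,g)=2\int_0^\infty fg\,xw^2\,dx .
\]
Laguerre orthogonality reads $(\ell_i,\ell_j)=s^{\nu+1}h_j\delta_{ij}$. Integrating the total derivative in $\cL f$ gives
\begin{equation}\label{key}
\Omega(g,\cL f)=s\,(f,g),\qquad b_*(\cL f)=0 .
\end{equation}
In particular $s(f,\cL g)=\Omega(\cL g,\cL f)$, so $\cL$ is skew-adjoint. It also preserves $x^\nu\R[x^2]$, raises degrees by two and keeps leading coefficients. Therefore
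\begin{equation}\label{three}
\cL\ell_j=\ell_{j+1}-\kappa_j\ell_{j-1},\qquad\kappa_j=s^2j(j+\nu).
\end{equation}
For $i\equiv j$ we conclude that
\begin{equation}\label{skew}
\Omega(\ell_i,\cL\ell_j)=s^{\nu+2}h_j\delta_{ij},\qquad\Omega(\cL\ell_i,\cL\ell_j)=0,\qquad\Omega(\ell_i,\ell_j)=0 .
\end{equation}
The last identity follows by induction from $j=i$, because $\Omega(\ell_i,\ell_{j+2})-\kappa_{j+1}\Omega(\ell_i,\ell_j)=s(\ell_i,\ell_{j+1})=0$. In the same way $b_*(\ell_j)=0$ for odd $j$.

Now decompose $\cP=\cV_0\oplus\cV_1\oplus\cV_2$. The space $\cV_0$ is spanned by the monomials of degree less than $\nu$ and, for odd $n$, by $\ell_0$. The pairs $\ell_j,\cL\ell_j$ with $j\equiv n$ span $\cV_1$ for $j<n$ and $\cV_2$ for $j\ge n$. Then
\[
\cV=\cV_0\oplus\cV_1,\qquad\ker b=\cV_1\oplus\cV_2 .
\]

Let $\sfc_j(f)$ be the coefficient of $\ell_j$ when $f$ is expanded in the monomials of degree less than $\nu$ and $\ell_0,\ell_1,\dots$ Put
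\[
\sfd_j=\sfc_{j+1}+\kappa_{j+2}\sfc_{j+3}+\kappa_{j+2}\kappa_{j+4}\sfc_{j+5}+\cdots,
\]
a finite sum on each polynomial. By \eqref{three}, $\sfc_{i+1}\circ\cL=\sfc_i-\kappa_{i+2}\sfc_{i+2}$ for $i\ge0$, both sides vanishing in degree less than $\nu$. Telescoping gives
\begin{equation}\label{dLc}
\sfd_j\circ\cL=\sfc_j .
\end{equation}
Hence, for $j\equiv n$, the functionals $\sfc_j$ and $\sfd_j$ are the coordinates along $\ell_j$ and $\cL\ell_j$ in our decomposition. By \eqref{skew} we may replace $\Omega$ in \eqref{border} by $\sum_{j\equiv n}(h_j/h_n)\,\sfc_j\wedge\sfd_j$, changing only the constant. The projection onto $\cV_2$ along $\cV$ is
\begin{equation}\label{proj}
\sum_{j\ge n,\ j\equiv n}(\ell_j\,\sfc_j+\cL\ell_j\,\sfd_j)=\sum_{j\ge n}\ell_j\,\sfc_j-\kappa_n\ell_{n-1}\,\sfd_n .
\end{equation}

\subsection{Derivation of the Kernels}

In view of \eqref{heat} we transport everything by $e^{-t\partial^2/2}$. This operator preserves $\cV$ and turns multiplication by $x$ into $x-t\partial$. It therefore maps $\ell_j,\cL\ell_j$ to $p_j,q_j$. In Appendix~\ref{app:dual} we show that, for $f\in\cP$ and all $j\ge0$,
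\begin{equation}\label{pairing}
\sfc_j(e^{t\partial^2/2}f)=\int_\R f\phi_j,\qquad\sfd_j(e^{t\partial^2/2}f)=\int_\R f\psi_j .
\end{equation}
We also show there that, for each fixed $t>0$,
\begin{equation}\label{cramer}
|\phi_j(x)|+|\psi_j(x)|\le\frac{C(j+1)^C}{j!\,(1+t)^j}\,e^{-cx^2}.
\end{equation}
Since $|s|<1+t$, the series for $I$ converges geometrically, with a Gaussian majorant. Integration by parts gives $b_m(e^{t\partial^2/2}f)=\int_\R f\He_m\gamma_t/(m!\,t^m)$. So by \eqref{proj}, the kernel \eqref{S} represents the projection $S$ onto $\cV$ along $e^{-t\partial^2/2}\cV_2$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $g$ be an even polynomial, also viewed as a multiplication operator, and put $\mathcal Z(z)=\E\prod_j(1+zg(\lambda_j))$. Apply \eqref{heat} and \eqref{border} to $(1+zg)f_i$, where the $f_i$ form a basis of $\cV$. This expresses $\mathcal Z(z)$ as a bordered Pfaffian divided by its value at $z=0$.

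The transported skew form is $\Omega_1+I$, where $\Omega_1$ collects the terms with $j<n$. The form $\Omega_1$ and the transported border factor through $S$, while $I$ annihilates $\cV$. With $U=(1+zSg)|_\cV$, the matrix in the Pfaffian thus has upper left block $U^T\Omega_1U+z^2gIg$ and border $U^Tb$. At $z=0$ the upper left block of its inverse is $D$, as one sees in the basis of the decomposition. Hence
\begin{equation}\label{Z2}
\mathcal Z(z)^2=(\det U)^2\det\big(1+z^2U^{-1}DU^{-T}gIg\big).
\end{equation}

Let $\widetilde R_l$ be the right-hand side of \eqref{pf}, and put
\[
\widetilde{\mathcal Z}(z)=\sum_{l\ge0}\frac{z^l}{l!}\int_{(0,\infty)^l}\widetilde R_l\prod_ig(x_i)\,dx .
\]
By parity, the factor $2^l$ extends the integrals to $\R^l$. In each term of the Pfaffian, every variable occurs once in a polynomial of degree less than $N$ and once in a decaying function. By \eqref{pairing}, $\phi_j$ and $\psi_j$ annihilate polynomials of degree less than $2j+\nu$. So only finitely many terms of $I$ contribute. The standard formula for the square of a Fredholm Pfaffian \cite{Rai,TW}, applied to a kernel of finite rank, gives
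\[
\widetilde{\mathcal Z}(z)^2=\det\begin{pmatrix}1+zS^Tg&-zIg\\zDg&1+zSg\end{pmatrix}.
\]
Taking the Schur complement yields \eqref{Z2}. Thus $\mathcal Z=\widetilde{\mathcal Z}$ for $0<t<1$.

The coefficients of $\mathcal Z$ are polynomials in $t$ on all of $(0,\infty)$. The same holds for $\widetilde{\mathcal Z}$, because the moments of $K_\nu^t(x,\cdot)$, $\phi_j$ and $\psi_j$ are polynomials in $t$, see \eqref{laplace}. The identity therefore holds for every $t>0$. By polarisation in $g$, the even extensions of $R_l$ and $\widetilde R_l$ have the same moments. Both have Gaussian tails, so they coincide.
\end{proof}

\section{Microscopic Limits of the Kernels}\label{sec:limits}

The Pfaffian \eqref{pf} is unchanged if $D$ is multiplied by a constant and $I$ by its inverse. It suffices to prove locally uniform convergence of the kernels up to this freedom. Indeed, Hadamard's inequality then bounds the correlation functions by $C^ll^{l/2}$ on compact sets, and convergence in law follows. All estimates below are locally uniform in $x$ and $y$.

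\subsection{Limit of Fixed $na^2$}

\begin{proof}[Proof of Theorem~\ref{thm:chiral}]
Put
\[
k=2\sqrt n,\qquad u=\sqrt{(j+1)/n},\qquad\mathsf a_j=(-s)^j\,\Gamma(j+\tfrac\nu2+1).
\]
Then $\mathsf a_j^2/h_j\to1$ as $j\to\infty$. Limits are taken with $u$ tending to a positive number. We have
\[
\frac{\ell_j(z/k)}{\mathsf a_j}=\frac{(j+\nu)!}{\Gamma(j+\frac\nu2+1)}\Big(\frac zk\Big)^\nu\sum_{l=0}^j\frac{j!}{(j-l)!}\,\frac{(-z^2/sk^2)^l}{l!\,(l+\nu)!}.
\]
This tends to $J_\nu(uz)$, and for $j\le n$ it is bounded by $Cu^\nu e^{C|z|}$ on $\mathbb C$. Since $p_j(x)=\E\,\ell_j(x+i\sqrt t\,Z)$ and $k^2t\to\mu$, dominated convergence and Cauchy's estimates give
\begin{equation}\label{plim}
p_j(x/k)/\mathsf a_j\to f_u(x),\qquad q_j(x/k)/\mathsf a_j\to-\tilde f_u(x).
\end{equation}
Both left-hand sides are $O(u^\nu)$ for $j\le n$.

In \eqref{bracket} substitute $\omega_{1}=\rho e^{-\theta}$ and $\omega_2=\rho e^\theta$. Let $\Delta=1+(2t/s)\cosh^2\theta$, and let $\Xi$ be a Gamma variable of shape $j+\frac\nu2+1$. Then
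\[
\mathsf a_j\langle F(\omega/k)\rangle_j=\frac{\mathsf a_j^2}{\pi h_js^{\nu/2+1}}\int_\R\frac{e^{\nu\theta}}{\Delta^{j+\nu/2+1}}\,\E F\Big(\sqrt{\frac{\Xi}{ns\Delta}}\,\cosh\theta\Big)d\theta .
\]
Suppose $F$ is continuous and $|F(\omega)|\le\omega^l$, where either $l\in\{0,1\}$, or $l=-1$ and $j\ge n$. The integrand tends to $e^{\nu\theta-\frac12\mu u^2\cosh^2\theta}F(u\cosh\theta)$. To dominate it, put $b=1+(\nu+l)/2$. Bernoulli's inequality gives
\[
\Delta^{j+b}=\Delta^{j/2}\big(\Delta^{1+j/(2b)}\big)^b\ge c\,e^{cu^2}(1+u^2\cosh^2\theta)^b .
\]
The integrand is therefore at most
\begin{equation}\label{dom}
Cu^l(\cosh\theta)^{\nu+l}\Delta^{-j-b}\le\frac{Cu^{-\nu}e^{-cu^2}}{1+u^2\cosh^2\theta}\le\frac{Cu^{-\nu-1/2}e^{-cu^2}}{\sqrt{\cosh\theta}} .
\end{equation}
The function $k\,\bar c_{k\omega}(x/k)$ is bounded by $1/\omega$ and tends to $c_\omega(x)/\omega$, locally uniformly in $\omega>0$. From \eqref{dual} we obtain
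\begin{equation}\label{dlim}
k\,\mathsf a_j\phi_j(x/k)\to\tilde g_u(x),\qquad k\,\mathsf a_j\psi_j(x/k)\to g_u(x),
\end{equation}
the second for $j\ge n$. Both left-hand sides are $O(u^{-\nu-1/2}e^{-cu^2})$.

Insert \eqref{plim} and \eqref{dlim} into $k^{-1}S$, $D/(k^2h_n)$ and $h_nI$, evaluated at $(x/k,y/k)$. The sums become Riemann sums with $dj=2nu\,du$, and the parity restrictions halve them. Their terms are $O(n^{-1}u^{-1/2}e^{-cu^2})$, so they converge to the stated integrals. Finally $k^{-1}K_\nu^t(x/k,y/k)=K_\nu^{k^2t}(x,y)$, and $\kappa_n\mathsf a_{n-1}/(k^2\mathsf a_n)\to-\frac14$.
\end{proof}

\subsection{Limit of Fixed $n/a^2$}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $\chi_m$ have density proportional to $\xi^me^{-t\xi^2/2}$ on $(0,\infty)$. Since $\sqrt t\,\chi_m$ is the length of a standard Gaussian vector in $\R^{m+1}$, the difference $\chi_m-\sqrt{(m+1)/t}$ is of order $t^{-1/2}$, with Gaussian tails. Put
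\[
e_m=t^{m/2}\,\E|Z|^m,\qquad\rho_m=\sqrt{\frac{\pi(m+1)}2}\,\frac{(\E|Z|^m)^2}{m!}.
\]
By Stirling's formula $\rho_m\to1$. The Fourier representation \eqref{fourier} gives, for $m\le Ct$ and all complex $x$,
\begin{equation}\label{herm}
\frac{\He_m(x)}{e_m}=e^{x^2/2t}\,\E\cos\Big(\chi_mx-\frac{m\pi}2\Big)=\cos\Big(\sqrt{\tfrac{m+1}t}\,x-\frac{m\pi}2\Big)+O\big(t^{-1/2}e^{C|x|+C|x|^2/t}\big).
\end{equation}
As $e_m^2/(m!\,t^m\sqrt{2\pi t})=\rho_m/(\pi\sqrt{t(m+1)})$, a Riemann sum yields
\begin{equation}\label{Klim}
K_\nu^t(x,y)\to\frac1\pi\int_0^{\omega_0}c_\omega(x)c_\omega(y)\,d\omega,\qquad\omega_0=\sqrt{\beta^2-\alpha^2}.
\end{equation}

Next set
\[
\alpha_j=\sqrt{\frac{j+1}t},\qquad\beta_j=\sqrt{\frac{j+\nu+1}t},\qquad\omega_\pm=\beta_j\pm\alpha_j,\qquad\mathsf b_j=(-1)^je_je_{j+\nu}.
\]
Let $\zeta$ be a complex Gaussian variable with $\E\zeta=\E\zeta^2=0$ and $\E|\zeta|^2=1$. Then
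\[
p_j(x)=\E\big[\He_j(x+\zeta)\He_{j+\nu}(x-\bar\zeta)\big].
\]
Indeed, both sides equal $j!(j+\nu)!$ times the coefficient of $z_1^jz_2^{j+\nu}$ in $e^{x(z_1+z_2)-t(z_1^2+z_2^2)/2-z_1z_2}$. Inserting \eqref{herm} we find, for $j\le n$ and locally uniformly in complex $x$,
\begin{equation}\label{p2}
\frac{p_j}{\mathsf b_j}=\frac12e^{-(\alpha_j^2+\beta_j^2)/2}\big[\Phi_{\omega_+}+(-1)^j\Phi_{\omega_-}\big]+O(t^{-1/2}).
\end{equation}
Write $\Phi'=\partial_\omega\Phi$. Since $(x-\partial)\partial\Phi_\omega=\omega\Phi'_\omega$, it follows that
\begin{equation}\label{q2}
\frac{q_j}{t\,\mathsf b_j}=-\frac12e^{-(\alpha_j^2+\beta_j^2)/2}\big[\omega_+\Phi'_{\omega_+}+(-1)^j\omega_-\Phi'_{\omega_-}\big]+O(t^{-1/2})=O(\beta_j).
\end{equation}

Let $\chi,\chi'$ be independent copies of $\chi_j,\chi_{j+\nu}$, and put $\Lambda=t^{-\nu-1}e^{\nu/t}$. The definitions give the exact identities
\begin{equation}\label{d2}
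\mathsf b_j\langle F\rangle_j=\frac{\rho_j\rho_{j+\nu}}{\pi t^2\alpha_j\beta_j}\,\E\big[e^{-\chi\chi'}F(\chi+\chi')\big],\qquad
\frac{h_j}{\Lambda\mathsf b_j^2}=\frac{\pi t^2\alpha_j\beta_j}{2\rho_j\rho_{j+\nu}}\Big(1-\frac1t\Big)^{2j}e^{-\nu/t}.
\end{equation}
For bounded $j/t$, the expectation is $e^{-\alpha_j\beta_j}F(\omega_+)+o(1)$ when $F=\bar c_\omega$ or $F=\omega c_\omega$. The product of the last two factors in \eqref{d2} is then asymptotic to $e^{-\alpha_j^2-\beta_j^2}$. For all $j$ it is bounded by a multiple of this quantity.

Since $|\bar c_\omega|\le\sqrt{\pi/2}$, equations \eqref{p2}--\eqref{d2} bound the $j$-th terms of the sums in $S$, $\Lambda D/h_n$ and $h_nI/\Lambda$ by $Ce^{-\alpha_j^2}/(t\alpha_j)$. So small and large values of $j/t$ are negligible, and the sums converge as Riemann sums. We use
\[
\frac{d\omega_\pm}{dj}=\pm\frac{\omega_\pm}{2t\alpha_j\beta_j},
\]
and note that $\omega_\pm$ runs from $\omega_0$ to $k_\pm$ as $j$ runs from $0$ to $n$. The sum in $S$ tends to $\frac1\pi\int_{\omega_0}^{k_+}c_\omega(x)c_\omega(y)\,d\omega$, which complements \eqref{Klim}. The kernel $h_nI/\Lambda$ tends to the stated integral. With $\sigma=(-1)^n$,
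\[
\frac{\Lambda D}{h_n}\to\frac1{2\pi}\int(\Phi_{\omega_+}+\sigma\Phi_{\omega_-})\wedge(d\Phi_{\omega_+}-\sigma\,d\Phi_{\omega_-}).
\]
The mixed terms add up to $\sigma\,d(\Phi_{\omega_-}\wedge\Phi_{\omega_+})$, and we obtain the stated $D$.

It remains to treat the last term of \eqref{S}. From $e_{m-1}e_m=\sqrt{2/\pi}\,(m-1)!\,t^{m-1/2}$ we get, for every $n\ge1$,
\[
\kappa_n\mathsf b_{n-1}\psi_n=\frac{s^2}{\pi t^2}\,\E\big[e^{-\chi\chi'}\bar c_{\chi+\chi'}\big]\to\frac1\pi e^{-\alpha\beta}\,\bar c_{k_+}.
\]
Together with \eqref{p2} this gives the rank one term. For $n=0$ that term vanishes both before and after the limit.
\end{proof}

\section{Intermediate Regime and Universality}\label{sec:univ}

\subsection{Resolvent on the Imaginary Axis}

We now work in microscopic units. For a real antisymmetric $N\times N$ matrix $H$ with singular values $x_1\le\dots\le x_r$, and for $y>0$, put
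\[
G(y)=(y-H)^{-1},\qquad m(y)=\Tr G(y)=\frac\epsilon y+\sum_j\frac{2y}{y^2+x_j^2}.
\]
We have $\|G\|\le1/y$ and $G+G^T=2yGG^T=2yG^TG$. Hence
\begin{equation}\label{ward}
\sum_jG_{ij}^2=\sum_jG_{ji}^2=\frac{G_{ii}}y,\qquad|(G^2)_{ij}|\le\frac{\sqrt{G_{ii}G_{jj}}}y .
\end{equation}
The function $yG_{ii}(y)$ increases and $G_{ii}(y)/y$ decreases. A perturbation of bounded rank, or the removal of a bounded number of rows and columns, changes any partial trace of $G$ by $O(1/y)$. The derivative with respect to $H_{ij}=-H_{ji}$ is $\partial_{ij}G_{kl}=G_{ki}G_{jl}-G_{kj}G_{il}$.

By a \emph{test function} we mean $F(H)=F_0(m(y_1),\dots,m(y_l))$, with fixed $y_i>0$ and $F_0\in C_c^\infty(\R^l)$. Suppose that $m(1)$ is tight for two sequences of random matrices, and that their expectations of each test function differ by $o(1)$. Then their singular values have the same limits in law. Indeed, the finite measures $\sum_j(1+x_j^2)^{-1}\delta_{x_j}$ on $[0,\infty]$ are tight, and the functions $(1+x^2)/(y^2+x^2)$ span a dense subspace of $C[0,\infty]$.

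Let $N\to\infty$, and let $H$ have independent centred entries above the diagonal. Their variance $v_{ij}$ is $v\ge0$ in the two diagonal blocks and $v'\ge0$ elsewhere. We call $H$ \emph{admissible} if
\begin{equation}\label{adm}
N\le C(v+v'),\qquad\nu\le C(1+v),
\end{equation}
and if $H$ either is Gaussian or satisfies
\begin{equation}\label{wig}
v+v'\le CN,\qquad N\le Cn,\qquad\E|H_{ij}|^l\le C_l\,v_{ij}^{l/2}\quad\text{for all }l .
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:res}.

\begin{lemma}\label{lem:dens}
Let $H$ be admissible.

(a) There is a constant $Q$ such that, for all $y_1\ge1$,
\[
\mathbb P\Big(\sup_{y\ge y_1}m(y)>2Q\Big)\le C\big(y_1^{-1}+N^{-1/4}\log N\big).
\]

(b) Suppose that $\nu\le(1+o(1))v$ and $2N=(1+o(1))(v+v')+(v-v')\nu^2/v^2$. If $y\to\infty$ and $y/v\to0$, then $m(y)\to1$ in probability.
\end{lemma}

At most $y\,m(y)$ singular values lie below $y$. So (a) shows that $m(1)$ is tight, and that
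\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{N\to\infty}\ \E\min\Big(1,\sum_{j>L}x_j^{-2}\Big)=0 .
\end{equation}

\begin{lemma}\label{lem:swap}
Let $H$ satisfy \eqref{adm} and \eqref{wig}. Each of the following operations changes the expectation of a test function by $o(1)$:
\begin{enumerate}
\item[(i)] replacing every $H_{ij}$ by $\sqrt{1-T/v_{ij}}\,H_{ij}+\sqrt T\,Y_{ij}$, where $0<T\le\min(v,v',\log N)$;
\item[(ii)] replacing the entries of variance $O(1)$ by Gaussians of the same variance;
\item[(iii)] replacing $O(N)$ entries by Gaussians of the same variance.
\end{enumerate}
\end{lemma}

\subsection{Strong Gaussian Perturbations}

In the next lemma $T$ may diverge arbitrarily slowly.

\begin{lemma}\label{lem:strong}
Let $H$ be deterministic and $T\to\infty$. Suppose that $m(Tu)\to1$ for every rational $u>0$. Then the singular values of $H+\sqrt T\,Y$ converge in law to $\cB_\epsilon$.
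\end{lemma}

\begin{proof}
Assume first that the $x_j$ are positive and distinct. Choose $l_i\in\cV$ with $l_i(x_j)=\delta_{ij}$. Apply \eqref{heat} to the polynomials $(1+g)e^{-T\partial^2/2}l_i$, with $g$ even. This shows that the singular values are determinantal, with kernel
\[
\sum_i\E\,l_i(x+i\sqrt T\,Z)\,\big[\gamma_T(y-x_i)+(-1)^\epsilon\gamma_T(y+x_i)\big].
\]
Put $z_j=-x_j^2/T^2$ and $P(z)=e^{-Tz/2}\prod_j(z-z_j)$. Let $\eta(z)=z^{-\epsilon/2}c_{\sqrt z}(y)$, which is entire. Shift the Gaussian integral so that the argument of $l_i$ becomes $iTu$ with $u$ real. Up to the conjugating factor $e^{(x^2-y^2)/2T}$, the kernel becomes
\[
\frac2\pi\int_0^\infty u^\epsilon c_u(x)\,\Sigma(u^2)\,du,\qquad\Sigma(z)=\sum_i\frac{P(z)\,\eta(z_i)}{(z-z_i)P'(z_i)} .
\]

The hypothesis says that $T^{-1}\sum_j(z-z_j)^{-1}\to1/(2\sqrt z)$ for $z>0$. Hence $\sum_j(z_*-z_j)^{-1}=T/2$ has a solution $z_*\to1$. By the continuity theorem for Stieltjes transforms, $L=\#\{j:z_j\ge-1\}$ tends to infinity. The residue theorem gives
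\begin{equation}\label{contour}
\Sigma(z)=\eta(z)\,\mathbf 1_{z<z_*}+\frac1{2\pi i}\int\frac{P(z)\,\eta(\zeta)}{(z-\zeta)P(\zeta)}\,d\zeta,
\end{equation}
where $\zeta$ runs upwards along the two rays $z_*+\rho e^{\pm2\pi i/3}$, $\rho\ge0$. By continuity, the resulting formula for the kernel holds for arbitrary $x_j$. The first term of \eqref{contour} yields the kernel of $\cB_\epsilon$ in the limit.

For the second term write
\[
\frac{P(\zeta)}{P(z_*)}=\prod_j(1+w_j)e^{-w_j},\qquad w_j=\frac{\zeta-z_*}{z_*-z_j},
\]
and let $\varphi(w)=\min(|w|^2,|w|)$. For real $w\ge-1$ we have $0\le(1+w)e^{-w}\le e^{-c\varphi(w)}$. For $w=\rho e^{\pm2\pi i/3}$,
\[
\log|(1+w)e^{-w}|=\tfrac12\rho+\tfrac12\log(1-\rho+\rho^2)\ge c\varphi(\rho),
\]
since the derivative in $\rho$ is $\frac12(\rho+\rho^2)/(1-\rho+\rho^2)$. Keeping only the $L$ factors with $z_j\ge-1$, we find
\[
|P(z)/P(\zeta)|\le\exp\big[-cL\big(\varphi(z-z_*)+\varphi(\rho)\big)\big].
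\]
Moreover $|\eta(\zeta)|\le Ce^{C\sqrt\rho}$ and $|z-\zeta|\ge c(|z-z_*|+\rho)$. The singularity is integrable in $(u,\rho)$. So the second term contributes $o(1)$ to the kernel, locally uniformly in $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mid}]
The matrix $kM$ has variances $v=tk^2$ and $v'=k^2$. From \eqref{k} one checks that
\[
v+v'\ge N,\qquad v\ge\nu,\qquad2N=v+v'+(v-v')\nu^2/v^2 .
\]
The hypotheses therefore give $N,v,v'\to\infty$. Let $T=\min(\sqrt v,\sqrt{v'},\log N)$ and write $kM=H+\sqrt T\,Y$, where $H$ has variances $v-T$ and $v'-T$. By Lemma~\ref{lem:dens}(b), $H$ satisfies $m(Tu)\to1$ in probability. Every subsequence has a further subsequence along which this holds almost surely for all rational $u>0$. Now apply Lemma~\ref{lem:strong} conditionally on $H$.
\end{proof}

\subsection{Weak Gaussian Perturbations}

Let $\mathsf e=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

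\begin{lemma}\label{lem:weak}
Let $H_0$ be a deterministic direct sum of blocks $x_j\mathsf e$, with $x_j\ge0$, and of zeros. Let $V$ be antisymmetric, with independent centred Gaussian entries of variances at most $C_0$. Obtain $\widehat H$ from $H=H_0+V$ by deleting the rows and columns of the blocks $j\in\mathcal J$. For every test function,
\[
|\E F(H)-\E F(\widehat H)|\le C\sum_{j\in\mathcal J}x_j^{-2},
\]
where $C$ depends only on $F$ and $C_0$.
\end{lemma}

\begin{proof}
Multiply the entries of $V$ in the rows and columns of $\mathcal J$ by $\sqrt\tau$, where $0\le\tau\le1$. At $\tau=0$ the trace $m(y)$ exceeds that of $\widehat H$ by $\sum_{\mathcal J}2y/(y^2+x_j^2)$. It remains to bound $\frac d{d\tau}\E F$. By the heat equation, its modulus is at most $C_0\sum_{i,l}\E|\partial_{il}^2F|$, where $i$ runs over the rows of $\mathcal J$. We have
\begin{align*}
\partial_{il}m&=(G^2)_{li}-(G^2)_{il},\\
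\tfrac12\partial_{il}^2m&=(G^2)_{li}G_{li}+(G^2)_{il}G_{il}-(G^2)_{ii}G_{ll}-(G^2)_{ll}G_{ii}.
\end{align*}
On the support of $F$ we have $m(1)\le C_1$ for some $C_1$. Hence \eqref{ward} and monotonicity in $y$ give
\[
\sum_l|\partial_{il}^2F|\le C\,G_{ii}(1)\,\mathbf 1_{m(1)\le C_1}.
\]

Fix a block $j$ with rows $i,i'$, and take $y=1$. Let $G'$ be the resolvent with this block removed, and $\mathbf h=(\mathbf h_1,\mathbf h_2)$ the two columns that couple the block to the rest. By Schur's formula the corresponding $2\times2$ block of $G$ is $(P-(x_j+\xi)\mathsf e)^{-1}$, where
\[
P=1+\tfrac12\mathbf h^T(G'+G'^T)\mathbf h\ge1,\qquad\xi=\sqrt\tau\,V_{ii'}-\tfrac12\mathbf h_1^T(G'-G'^T)\mathbf h_2 .
\]
Its trace is at most $2$. Distinguishing whether $|\xi|\le x_j/2$ or not, we get
\[
G_{ii}+G_{i'i'}=\frac{\Tr P}{\det P+(x_j+\xi)^2}\le\frac{4\Tr P+8\xi^2}{x_j^2}.
\]
By \eqref{ward}, the conditional expectation of the last numerator given $G'$ is at most $C(1+\Tr G')$. Finally, $m(1)\le C_1$ implies $\Tr G'\le C$.
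\end{proof}

We use this lemma as a \emph{continuity principle}. Let $H_0$ be random and satisfy \eqref{tail}. Let $V$ be an independent Gaussian matrix whose block variances $v,v'$ converge to finite limits. Consider three situations, with all parities fixed:
\begin{itemize}
\item $H_0$ is block off-diagonal and $\nu$ is fixed;
\item $H_0$ is block diagonal;
\item $H_0$ is arbitrary and $v=v'$.
\end{itemize}
A rotation in $O(n)\times O(n+\nu)$, or in $O(N)$ in the third case, brings $H_0$ to the form in Lemma~\ref{lem:weak} and preserves the law of $V$. Keep the zeros and the $L$ lowest blocks $x_j\mathsf e$, doing so for each diagonal block in the second case. Conditionally on $H_0$, the expectation of $F(\widehat H)$ is then a bounded continuous function of $v$, $v'$ and the retained $x_j$, and this function does not depend on $N$. The truncation error is controlled by \eqref{tail}. Thus, \emph{if the retained $x_j$ converge jointly in law for every $L$, then the singular values of $H_0+V$ converge in law. Their limit depends only on the limits of the $x_j$, $v$ and $v'$.}

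\subsection{Derivation of Universality}

We need the following theorem of Tao and Vu \cite[Theorem 6.2]{TV}. Consider a real $n\times n$ matrix with entries as in Theorem~\ref{thm:univ}, and fix $L$. Its $L$ smallest singular values, multiplied by $\sqrt n$, have the same joint limit law as for Gaussian entries. The Gaussian limit exists for every fixed $\nu$ and has infinitely many points \cite{Ver,RR}.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Put $k^2=2N/(1+t)$. The matrix $kM$ has variances $v=tk^2$ and $v'=k^2$, and it satisfies \eqref{adm} and \eqref{wig}. By tightness we may pass to subsequences. So we assume that the parities are fixed, that $n/N$ converges, and that $v$ and $v'$ converge in $[0,\infty]$. Since $v+v'=2N$, there are three cases.

\emph{Both variances diverge.} The hypotheses of Theorem~\ref{thm:mid} hold. As $\nu/t=O(N)$, the scale \eqref{k} is comparable to the present one, and we may assume that their ratio converges. Lemma~\ref{lem:swap}(i) produces the component $\sqrt T\,Y$. The proof of Theorem~\ref{thm:mid} then applies without change, because Lemma~\ref{lem:dens} covers non-Gaussian matrices.

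\emph{The variance $v'$ is bounded.} By Lemma~\ref{lem:swap}(ii) we may take $W$ Gaussian. The first case, with $a=1$, applies to $A$ and to $B$ separately. So the singular values of $\sqrt n\,A$ and $\sqrt{n+\nu}\,B$ converge to independent GAOE processes, whatever the law of the entries. These processes have infinitely many points, so the lowest $L$ singular values converge jointly. The continuity principle concludes this case.

\emph{The variance $v$ is bounded.} Then $\nu$ is bounded, and we may assume that it is constant. By Lemma~\ref{lem:swap}(ii) and (iii) we may take $A$, $B$ and the last $\nu$ columns of $W$ Gaussian. Let $x_j'$ be the singular values of $kW$, and $x_j$ those of its first $n$ columns. The determinant formula for a perturbation of rank $\nu$ gives
\[
\sum_j\frac{2y}{y^2+x_j'^2}=\sum_j\frac{2y}{y^2+x_j^2}+\partial_y\log\det\Big(k^{-2}+\sum_j\frac{\mathbf g_j\mathbf g_j^T}{y^2+x_j^2}\Big).
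\]
Here the $\mathbf g_j$ are independent standard Gaussian vectors in $\R^\nu$, independent of the $x_j$. By the theorem of Tao and Vu and by \eqref{tail}, the sums on the right and their $y$-derivatives converge jointly in law. The limiting matrix in the determinant is almost surely positive definite. Hence the $x_j'$ have the same limit as for Gaussian entries, and the continuity principle applies once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:univ} we may take Gaussian entries. Cases (2), (3) and (4) are Theorems~\ref{thm:chiral}, \ref{thm:mid} and~\ref{thm:sum}. Cases (1) and (5) follow from the continuity principle with vanishing variances.

For the last assertion let $\mathcal Q_\mu$, $\mu\ge0$, be either the family (1)--(2), or the family (4)--(5) with $\mu=4\alpha^2$. In both families $\mu$ is the limit of the smaller variance of the rescaled matrix. The process $\mathcal Q_0$ has linear level repulsion or none, so it differs from $\cB_\epsilon$.

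Suppose that $\mathcal Q_\mu=\cB_\epsilon$ for some $\mu>0$. Adding $\sqrt h\,Y$ to the rescaled matrix turns the limit $\mathcal Q_\mu$ into $\mathcal Q_{\mu+h}$. Adding it to a rescaled GAOE matrix leaves the limit $\cB_\epsilon$ unchanged. By the third case of the continuity principle, $\mathcal Q_{\mu+h}=\cB_\epsilon$ for all $h>0$. The kernels of Theorems~\ref{thm:chiral} and~\ref{thm:sum} are real analytic in $\mu>0$, so $\mathcal Q_\mu=\cB_\epsilon$ for every $\mu>0$. A diagonal argument based on case (1) or (5) gives $\mathcal Q_\mu\to\mathcal Q_0$ as $\mu\to0$. This contradicts $\mathcal Q_0\ne\cB_\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The ensemble \eqref{model} is a Pfaffian point process for every number of zero modes and every coupling. For fixed $\nu$ its statistics at the origin pass through exactly two transitions, at $a^2\asymp1/n$ and at $a^2\asymp n$. The first transition kernel contains the index $\nu$, while the second retains only the parities of the two blocks. Both transitions and the range between them are universal. The distribution of the smallest singular value in the transition regimes is obtained from the Fredholm Pfaffians of our kernels.

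Universality was proved as convergence in law, for entries with all moments. For growing $\nu$ it was proved under the restriction in Theorem~\ref{thm:univ}, which the Gaussian results do not need. Some restriction is necessary: if $n=2$, $a$ is very large and the entries have an atom at zero, then the event $A=0$ creates an additional level at the origin. We have not determined the weakest assumptions.

\appendix

\section{Computation of the Dual Functions}\label{app:dual}

We prove \eqref{pairing} and \eqref{cramer}. Extend $\sfc_j$ and $\sfd_j$ by zero to polynomials of the opposite parity. Write $\hat\sfc_j(z)=\sum_m\sfc_j(x^m)z^m/m!$, and define $\hat\sfd_j$ likewise. The Laguerre expansion of a monomial is
\[
x^{2i+\nu}=\sum_{j\le i}\frac{i!\,(i+\nu)!\,s^{i-j}}{(i-j)!\,j!\,(j+\nu)!}\,\ell_j .
\]
Expressing $i!(i+\nu)!/(2i+\nu+1)!$ as a Beta integral gives $\hat\sfc_j=\Theta_j'$, where
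\[
\Theta_j(z)=\frac{z^{2j+\nu+1}}{j!(j+\nu)!}\int_0^1\theta^j(1-\theta)^{j+\nu}e^{sz^2\theta(1-\theta)}\,d\theta .
\]
We have $\cL e^{zx}=\partial_z(\partial_z-sz)e^{zx}$ and $\hat\sfd_j=O(z^2)$. So \eqref{dLc} integrates to $(\partial_z-sz)\hat\sfd_j=\Theta_j$, and
\[
\hat\sfd_j(z)=\int_0^ze^{s(z^2-\zeta^2)/2}\,\Theta_j(\zeta)\,d\zeta .
\]
Composition with $e^{t\partial^2/2}$ multiplies a generating function by $e^{tz^2/2}$. Substituting $\zeta=z(u+v)$ and $\theta=u/(u+v)$ yields
\begin{equation}\label{laplace}
e^{tz^2/2}\,\hat\sfd_j(z)=\frac{z^{2j+\nu+2}}{j!(j+\nu)!}\iint_{\substack{u,v>0\\u+v<1}}u^jv^{j+\nu}e^{\sigma^2z^2/2}\,du\,dv,\qquad\sigma^2=1-s(u^2+v^2).
\end{equation}
For every $t>0$ the number $\sigma^2$ lies between $1$ and $t$. Hence \eqref{laplace} is the two-sided Laplace transform of
\begin{equation}\label{mix}
\frac1{j!(j+\nu)!}\iint_{\substack{u,v>0\\u+v<1}}u^jv^{j+\nu}\,(-\partial)^{2j+\nu+2}\gamma_{\sigma^2}(x)\,du\,dv .
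\end{equation}
Insert
\begin{equation}\label{fourier}
(-\partial)^m\gamma_{\sigma^2}(x)=\frac1\pi\int_0^\infty\xi^me^{-\sigma^2\xi^2/2}\cos\Big(\xi x-\frac{m\pi}2\Big)d\xi
\end{equation}
and put $(\omega_1,\omega_2)=\xi(u,v)$. This identifies \eqref{mix} with $\psi_j$ and proves the second formula in \eqref{pairing}. The first follows from \eqref{dLc}, because the transported operator $(x-\partial)(x-t\partial)$ has transpose $(x+t\partial)(x+\partial)$. The last expression in \eqref{dual} results from $(x+\partial)\bar c_\omega=-\sin(\omega x-\nu\pi/2)$.

Cram\'er's inequality for Hermite functions gives $|\partial^m\gamma_{\sigma^2}(x)|\le\sqrt{m!}\,\sigma^{-m-1}e^{-x^2/4\sigma^2}$. On the triangle,
\[
\sigma^2\ge(u+v)^2-s(u^2+v^2)\ge2(1+t)uv .
\]
These two bounds and $\sqrt{(2j)!}\le2^jj!$, applied to \eqref{mix} and its first two derivatives, prove \eqref{cramer}.

\section{Resolvent Estimates}\label{app:res}

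Put $\delta=1/100$, and let $y_0$ be a power of two in $[N^\delta,2N^\delta]$. We call an event negligible if its probability is $O(N^{-L})$ for every $L$. Let $m_1,m_2$ be the partial traces of $G$ over the two blocks, and $d=m_2-m_1$. Then $|d|\le m$.

\subsection{Bounds on the Entries}

Assume \eqref{adm} and \eqref{wig}. Fix $C_1$, and let $y_0\le y\le CN$. We claim that, outside a negligible event,
\begin{equation}\label{entry}
m(y)\le C_1\quad\Longrightarrow\quad\max_{i,j}|G_{ij}(y')|\le\frac{Cy}{Ny'}\quad\text{for all }0<y'\le y .
\end{equation}

Let $\mathbf h$ be the $i$-th column of $H$ without its diagonal entry, and $G^{(i)}$ the resolvent of the minor. Schur's formula gives
\[
1/G_{ii}=y+\mathbf h^TG^{(i)}\mathbf h,\qquad G_{ji}=-G_{ii}\,(G^{(i)}\mathbf h)_j .
\]
We use the standard moment bounds for linear and quadratic forms, see \cite{EKYY}. They state that, for $\mathbf u$ and $X$ independent of $\mathbf h$ and outside a negligible event,
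\[
|\mathbf u^T\mathbf h|\le N^{1/2+\delta/4}\|\mathbf u\|,\qquad|\mathbf h^TX\mathbf h-\E_{\mathbf h}\mathbf h^TX\mathbf h|\le N^{1+\delta/4}\|X\|_{\rm HS}.
\]
If $m(y)\le C_1$, then $\|G^{(i)}\|_{\rm HS}^2\le C/y$ by \eqref{ward}, and so
\[
1/G_{ii}=y+\sum_jv_{ij}G_{jj}+O(N^{1-\delta/4}).
\]
The right-hand side is at most $CN$, so all $G_{jj}\ge c/N$. Since $\sum_jv_{ij}\ge cN^2$, the right-hand side is then at least $cN$. Thus $G_{ii}\le C/N$, and the same argument applies to the minors. For $j\ne i$ we deduce from \eqref{ward} that $|G_{ji}|\le CG_{ii}N^{\delta/4}y^{-1/2}\le C/N$. This proves \eqref{entry} for $y'=y$. For smaller $y'$, use monotonicity for the diagonal entries, and integrate $\partial_yG=-G^2$ with \eqref{ward} for the others.

We apply \eqref{entry} as follows. Let $c\le y\le CN$ and $\bar y=\max(y,y_0)$. Consider an expression containing a factor $\vartheta(m(\bar y))$, with $\vartheta$ smooth and compactly supported. Let one entry vary between $0$ and its actual value, which is at most $N^{1/2+\delta}$ in modulus outside a negligible event. This changes $m(\bar y)$ by $O(1/\bar y)$. By the resolvent expansion it preserves the bound $\max|G_{kl}(y)|\le CN^{\delta-1}$. Hence, on the support of the cutoff and along the whole variation,
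\begin{equation}\label{deriv}
|\partial_{ij}^lG_{kk'}|\le CN^{(l+1)(\delta-1)},\qquad|\partial_{ij}^lm_1|+|\partial_{ij}^lm_2|\le CN^{l(\delta-1)}\qquad(1\le l\le5),
\end{equation}
at both $y$ and $\bar y$. In the second bound the sum over the trace index is estimated by \eqref{ward}. On negligible events we use $\|G\|\le1/y$ and the moment assumption instead.

\subsection{Proof of Lemma~\ref{lem:dens}}

Let $\Gamma=\mathrm{diag}(-1_n,1_{n+\nu})$. From $(y-H)G=1$ and $HG=GH$ we get
\begin{equation}\label{loop}
ym-N=\sum_{i,j}H_{ij}G_{ji},\qquad yd-\nu=\sum_{i,j}\frac{\Gamma_i+\Gamma_j}2\,H_{ij}G_{ji}.
\end{equation}
Only entries of variance $v$ occur in the second sum. This makes the estimates uniform as $v/v'\to0$. For $y\ge1$ put
\[
X_1=\frac{ym-N+\frac12(v+v')m^2+\frac12(v-v')d^2}{y+v+v'},\qquad X_2=\frac{yd-\nu+vmd}{y+v}.
\]
By \eqref{adm} these are polynomials in $m$ and $d$ with bounded coefficients. If $m\ge1$ and $|X_2|\le1$, then $|d|\le C$. Hence there is $Q\ge1$ such that $m>Q$ implies $X_1^2+X_2^2\ge1$. Choose a cutoff $\vartheta\ge0$ equal to $1$ on $[0,2Q]$, and put $\Psi=\vartheta(m(y))\,\vartheta(m(\bar y))$.

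Multiply the two identities \eqref{loop} by $F=X_1\Psi$ and $F=X_2\Psi$, respectively, and integrate by parts:
\[
\E[H_{ij}G_{ji}F]=v_{ij}\,\E\big[(G_{ji}^2-G_{ii}G_{jj})F+G_{ji}\,\partial_{ij}F\big]+\mathcal E_{ij}.
\]
In the Gaussian case $\mathcal E_{ij}=0$. Otherwise we only need $y\le CN$, where Taylor's formula and \eqref{deriv} give $|\mathcal E_{ij}|\le Cv_{ij}^{3/2}N^{3\delta-3}$. The terms $G_{ii}G_{jj}$ sum to the quadratic terms of $X_1$ and $X_2$. On the support of $\Psi$, \eqref{ward} and $\|G\|\le1/y$ give $\sum G_{ji}^2\le C/y$ and $\sum(\partial_{ij}F)^2\le C/y^3$. Therefore
\begin{equation}\label{second}
\E\big[(X_1^2+X_2^2)\Psi\big]\le C\big(y^{-1}+N^{-1/4}\big).
\end{equation}

(a) Suppose that $m(y)>2Q$ for some $y\ge y_1$. Since $ym(y)$ increases, $m$ exceeds $Q$ at some power of two not less than $y_1$. Let $y$ be the largest such power. It is less than $N$, because $m(y)\le N/y$. Then $m(y)\le2m(2y)\le2Q$ and $m(\bar y)\le2Q$, so $\Psi=1$ and $X_1^2+X_2^2\ge1$. Summing \eqref{second} over the powers of two between $y_1$ and $N$ proves the claim.

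(b) By (a) and \eqref{second}, $m\le2Q$ with probability tending to one, and $X_1,X_2\to0$ in probability. Pass to a subsequence along which $\nu/v\to d_0\in[0,1]$ and $(v-v')/(v+v')\to\tau\in[-1,1]$. Every limit point of $(m,d)$ satisfies
\[
md=d_0,\qquad|d|\le m,\qquad m^2+\tau d^2=1+\tau d_0^2 .
\]
If $d_0=0$, then $d=0$ and $m=1$. Otherwise $m^2\ge d_0$, and $z\mapsto z+\tau d_0^2/z$ is strictly increasing on $[d_0,\infty)$. Again $m=1$.\qed

\subsection{Proof of Lemma~\ref{lem:swap}}

Let $H'$ be the modified matrix. Its entries have the same first two moments as those of $H$. In case (i) the $l$-th moments differ by $O(Tv_{ij}^{l/2-1})$ for $l=3,4$. In all three cases we therefore have
\[
\sum_{i<j}\sum_{l=3,4}N^{-l}\big|\E H_{ij}^l-\E H_{ij}'^{\,l}\big|\le CN^{-1/2}\log N .
\]
By Lemma~\ref{lem:dens}(a), multiplying the test function by $\vartheta(m(y_0))$ changes both expectations by $o(1)$. Now replace the entries one at a time. All intermediate matrices satisfy \eqref{adm} and \eqref{wig}. At each step expand to fourth order around the value $0$ of the entry concerned. By \eqref{deriv} the $l$-th derivative is $O(N^{l(\delta-1)})$. The total error, including the fifth order remainders, is
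\[
O\big(N^{4\delta-1/2}\log N+N^2\,N^{5/2}\,N^{5\delta-5}\big)=o(1).
\]
This proves the lemma.\qed

\end{document}
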